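\documentclass{amsart}

\numberwithin{equation}{subsection}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{sthm}[subsubsection]{Theorem}
\newtheorem{slemma}[subsubsection]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Qbar}{{\overline{\mathbb{Q}}}}
\newcommand{\kbar}{{\overline{k}}}
\newcommand{\Kbar}{{\overline{K}}}
\newcommand{\RR}{{\mathcal{R}}}

\DeclareMathOperator{\rk}{Rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dvsr}{div}

\begin{document}

\title[Jacobians of constant rank in towers]
{Jacobians of constant rank in towers:\\
a short proof of a theorem of Ulmer and Zarhin}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}
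An abelian variety over a rational function field $k(t)$ has a
Mordell--Weil group over each of the fields $k(t^{1/d})$, and one
would like to know how its rank depends on $d$. Work on this question
includes \cite{Shi86}, \cite{Ell06}, \cite{Ber08}, and \cite{Ulm13}.
For $k=\C$, a recent preprint of Dolce and Tropeano \cite{DT26} shows
that the rank is always bounded, but does not give its value. Ulmer
and Zarhin \cite[Thm.~1.1]{UZ10} found the exact value in prime power
towers for the following Jacobians.

\begin{thm}\label{thm:main}
For an integer $g_X\ge2$, write $J$ for the Jacobian of the genus
$g_X$ hyperelliptic curve
$$X:\quad ty^2=x^{2g_X+1}-x+t-1$$
over $\Q(t)$. The abelian variety $J$ is absolutely simple, it has
trivial $\overline{\Q(t)}/\Qbar$-trace, and
$$\rk J(\Qbar(t^{1/p^r}))=2g_X$$
for all primes $p$ and all integers $r\ge0$.
\end{thm}

The proof in \cite{UZ10} draws on three substantial results. The first
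is the rank formula of \cite{Ulm13}, obtained by resolving a surface
and applying the Shioda--Tate formula. The second is the determination
of the endomorphism rings of superelliptic Jacobians by means of very
simple representations (\cite{Zar05} and \cite{Xue11}, with a
correction in degree $5$ in \cite{Zar23}). The third is a
non-isotriviality theorem from \cite{Zar07}.

We give a proof that needs none of the three. The main step is to show
that there is no non-zero $\mu_q$-equivariant homomorphism from the
Jacobian of $w^q=y^2-1$ to that of $z^q=x^{2g_X+1}-x-1$, where
$q=p^r$. The images of such homomorphisms would generate an abelian
subvariety defined over $\Q$. Counting fixed points of $\mu_q$ shows
that a certain piece of it is large, and counting differentials shows
that the same piece is small. Playing fixed points against
differentials is Zarhin's idea (\cite{Zar05}, \cite{Zar23}). Our
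simplification is to apply it to a subvariety instead of an
endomorphism algebra, so that only two integers have to be compared.
The rank then comes from pushing forward divisors on an affine
surface, and the other two assertions come from a standard monodromy
argument.

Beyond basic facts on curves and abelian varieties, we quote three
classical results, each stated where it is used: the description of
correspondences acting trivially on Jacobians, the unipotence of
inertia at a nodal fiber, and the Galois group of $x^m-x-1$.

\section{Fixed points and differentials of superelliptic Jacobians}

\subsection{Notation}
Let $k$ be a field of characteristic zero with algebraic closure
$\kbar$, and let $q>1$ be a power of a prime $p$. Take a separable
polynomial $f\in k[x]$ of degree $m\ge2$, with set of roots
$\RR\subset\kbar$ and Galois group $\Gal(f)$ over $k$. We denote by
$C_{f,q}$ the smooth projective model of
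$$z^q=f(x)$$
and by $J_{f,q}$ its Jacobian. Points, divisors, and homomorphisms are
taken over $\kbar$.

The group $\mu_q$ acts on $C_{f,q}$ by scaling $z$, and hence on
$J_{f,q}$. Fix a generator $\zeta$ of $\mu_q$ and write $\sigma$ for
the automorphism it induces. The action is transitive on every fiber
of $x$, including the one over infinity. Over $\alpha\in\RR$ there is
a single point $P_\alpha$, where $z$ has order $1$ and $x-\alpha$ has
order $q$. The other finite fibers are unramified.

\subsection{Fixed points}
The description of $J_{f,q}^{\mu_q}$ by means of the points $P_\alpha$
is well known; see \cite{PS97}, \cite{Zar05}, \cite{Xue11}, and
\cite{WXY}. We prove the little that we need.

\begin{slemma}\label{lem:fixed}
Assume that $\Gal(f)=S_m$, and let $W$ be a non-zero subgroup of
$J_{f,q}^{\mu_q}$ which is stable under $\Gal(\kbar/k)$. Then
$|W|\ge p^{m-1}$ if $p\nmid m$, and $|W|\ge p^{m-2}$ if $p\mid m$.
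\end{slemma}

\begin{proof}
Every invariant divisor class contains an invariant divisor. Indeed,
after adding a large multiple of some $P_\alpha$, its complete linear
system is a non-empty projective space, on which $\sigma$ has a fixed
point.

Send an invariant divisor $E$ of degree $0$ to its vector of
multiplicities at the $P_\alpha$, viewed in
$$M=(\Z/q\Z)^{\RR}/\{\text{constant vectors}\}.$$
If $E$ is principal, it is the divisor of an eigenfunction of
$\sigma$, that is, of some $z^jh(x)$ with $h\in\kbar(x)$, and so it
maps to $0$. Conversely, if $E$ maps to $0$, then subtracting the
divisor of a suitable $z^jh(x)$ leaves an invariant divisor of degree
$0$ supported over infinity, and such a divisor is zero. Thus we have
a Galois equivariant injection $J_{f,q}^{\mu_q}\to M$.

Since $M$ is free over $\Z/q\Z$, its $p$-torsion is $\F_p^{\RR}$
modulo constants. So $W$ contains the class of some $v\in\F_p^\RR$
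with two different coordinates $v_\alpha\ne v_\beta$. The vector
$v-(\alpha\,\beta)v$ is a non-zero multiple of the difference
$e_\alpha-e_\beta$ of two basis vectors, so its conjugates under $S_m$
span the hyperplane of vectors with sum zero. This hyperplane has
dimension $m-1$, and it contains a non-zero constant vector only when
$p\mid m$.
\end{proof}

\subsection{Differentials}
For an abelian variety $A$ with an action of $\mu_q$ and an integer
$0\le a<q$, let $\Omega_a(A)$ be the space of regular $1$-forms
$\omega$ on $A$ with $\sigma^*\omega=\zeta^{-a}\omega$. The following
count is classical.

\begin{slemma}\label{lem:forms}
The dimension of $\Omega_a(J_{f,q})$ is the number of positive
integers strictly less than $am/q$.
\end{slemma}

\begin{proof}
We may count on $C_{f,q}$, where the forms in question are the regular
ones among the $h(x)\,dx/z^a$ with $h\in\kbar(x)$. The form $dx/z^a$
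has order $q-1-a\in[0,q-1]$ at each $P_\alpha$ and order $0$ at the
other finite points. Regularity at the finite points therefore means
that $h$ is a polynomial. At a point over infinity with ramification
index $e$, the order is $e(am/q-\deg h-1)-1$. This integer is
non-negative exactly when $\deg h+1<am/q$.
\end{proof}

\section{Equivariant homomorphisms}\label{s:homs}

\subsection{Notation}
From now on $k$ is a subfield of $\C$, the degree $m$ of $f$ is odd
and at least $5$, and $g(y)=y^2-1$. We write
$\Hom(J_{g,q},J_{f,q})^{\mu_q}$ for the group of $\mu_q$-equivariant
homomorphisms.

\begin{thm}\label{thm:hom}
If $\Gal(f)=S_m$, then $\Hom(J_{g,q},J_{f,q})^{\mu_q}=0$.
\end{thm}

\begin{proof}
Let $B\subset J_{f,q}$ be the sum of the images of all equivariant
homomorphisms, and suppose that $B\ne0$. This abelian subvariety is
stable under $\mu_q$. It is also stable under $\Gal(\kbar/k)$, because
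the conjugates of an equivariant homomorphism are equivariant.

Write $\Phi_s$ for the $s$-th cyclotomic polynomial. As $\sigma^q=1$,
there is a divisor $s$ of $q$ such that the kernel of $\Phi_s(\sigma)$
on $B$ has non-zero identity component $A$. The Lie algebra of $A$ is
the part of that of $B$ on which $\mu_q$ acts by characters of exact
order $s$. Hence $A$ does not depend on the choice of $\zeta$, and it
too is Galois stable. The characteristic polynomial of $\sigma$ on
$H^1(A(\C),\Z)$ is $\Phi_s^n$ for some $n\ge1$. We will bound $n$ from
both sides.

Lemma~\ref{lem:forms} gives $\Omega_a(J_{g,q})=0$ for $a\le q/2$. Now
$B$ is an equivariant quotient of a power of $J_{g,q}$, and regular
$1$-forms restrict surjectively to abelian subvarieties. Therefore
\begin{equation}\label{eq:vanish}
\Omega_a(A)=0\qquad\text{for }0\le a\le q/2.
\end{equation}
In particular $\sigma\ne\pm1$ on $A$, so $s\ge3$.

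\emph{Lower bound.} The Galois stable group $A^{\mu_q}$ has order
$\deg(1-\sigma)=\Phi_s(1)^n=p^n$. By Lemma~\ref{lem:fixed},
\begin{equation}\label{eq:lower}
m-n\le1\quad\text{if }p\nmid m,\qquad\qquad
m-n\le2\quad\text{if }p\mid m.
\end{equation}

\emph{Upper bound.} Let $b$ be the largest integer less than $s/2$.
Either $s$ is odd and $b=(s-1)/2$, or $4\mid s$ and $b=s/2-1$. In both
cases $b$ is prime to $s$ and $b/s\ge1/4$. Put $a=bq/s$. Then
$\zeta^a$ is a primitive $s$-th root of unity, so its eigenspace in
$H^1(A(\C),\C)$ has dimension $n$. By the Hodge decomposition, this
eigenspace is $\Omega_{q-a}(A_\C)\oplus\overline{\Omega_a(A_\C)}$, and
the second summand vanishes by \eqref{eq:vanish}.
Lemma~\ref{lem:forms} now gives
$n\le\dim\Omega_{q-a}(J_{f,q})<m(1-b/s)$, that is,
\begin{equation}\label{eq:upper}
m-n>mb/s.
\end{equation}

Since $mb/s\ge5/4$, the two bounds force $p\mid m$, so $p$ is odd. If
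$p=3$, then $m\ge9$ and $b/s\ge1/3$. If $p\ge5$, then $m\ge5$ and
$b/s\ge2/5$. Either way $mb/s\ge2$, and \eqref{eq:upper} contradicts
\eqref{eq:lower}.
\end{proof}

\section{Divisors on Berger curves}\label{s:Berger}

\subsection{Notation}
Put $K=\kbar(t)$ and $K_q=\kbar(u)$, where $u^q=t$. Let $X$ be the
smooth projective model over $K$ of
$$tg(y)=f(x),$$
an instance of Berger's construction \cite{Ber08}, and let $J$ be its
Jacobian. The affine model $ty^2=f(x)+t$ is smooth, and since $m$ is
odd, $X$ is obtained from it by adding one rational point $\infty$.
For $\alpha\in\RR$ we have rational points
$Q_\alpha^\pm=(\alpha,\pm1)$, with
\begin{equation}\label{eq:divs}
\dvsr(x-\alpha)=Q_\alpha^++Q_\alpha^--2\infty,\qquad
\dvsr(y\mp1)=\sum_{\alpha\in\RR}Q_\alpha^\pm-m\infty.
\end{equation}
Let $X^\circ$ be the complement of $\infty$ and all the
$Q_\alpha^\pm$, and let $L\subset J(K)$ be generated by the $m$
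classes $Q_\alpha^+-\infty$. By \eqref{eq:divs}, $L$ contains the
class of every divisor of degree $0$ supported outside $X^\circ$.

\subsection{The visible points}

\begin{slemma}\label{lem:L}
The group $L$ is free of rank $m-1$.
\end{slemma}

\begin{proof}
The generators sum to zero by \eqref{eq:divs}, so we must show that in
any relation $\sum n_\alpha(Q_\alpha^+-\infty)=\dvsr(h)$ the
$n_\alpha$ are all equal.

The curve $X^\circ$ is the generic fiber of the function $t=f(x)/g(y)$
on the open set $U_1\subset\A^2_\kbar$ where $f(x)g(y)\ne0$. So the
divisor of $h$ on $U_1$ is supported on fibers $t=c$ with
$c\in\kbar^\times$. Each such fiber $cy^2=f(x)+c$ is reduced and
irreducible, because $m$ is odd. After dividing $h$ by an element of
$K^\times$, we may thus assume that it is a unit on $U_1$. Up to a
constant, we then have
$$h=(y-1)^i(y+1)^j\prod_{\alpha\in\RR}(x-\alpha)^{l_\alpha}.$$
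Its order at $Q_\alpha^-$ is $l_\alpha+j=0$, and so
$n_\alpha=l_\alpha+i=i-j$ for every $\alpha$.
\end{proof}

\subsection{Points in the tower}
The covering $\pi$ in the next proof is taken from \cite[\S5]{Ulm13}.
We need it only over an open set where it is \'etale, so there are no
singularities to resolve.

\begin{sthm}\label{thm:points}
If $\Hom(J_{g,q},J_{f,q})^{\mu_q}=0$, then $qJ(K_q)\subset L$.
\end{sthm}

\begin{proof}
Consider the smooth affine surface over $\kbar$
$$U:\quad u^qg(y)=f(x),\qquad f(x)g(y)\ne0.$$
The generic fiber of the function $u$ on $U$ is $X^\circ_{K_q}$. It is
enough to show that $q$ kills $\Pic(U)$. Indeed, every divisor on
$X^\circ_{K_q}$ extends to $U$, so $q$ then kills
$\Pic(X^\circ_{K_q})$. As $X$ has a rational point, each element of
$J(K_q)$ is represented by a divisor of degree $0$ on $X_{K_q}$, and
$q$ times this divisor is then equivalent to one supported outside
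$X^\circ$.

Let $C=C_{f,q}$ and $D=C_{g,q}$, with equations $z^q=f(x)$ and
$w^q=g(y)$. Let $C^\circ$ and $D^\circ$ be the open sets where $z$ and
$w$ are finite and non-zero. The map
$$\pi:C^\circ\times D^\circ\to U,\qquad
(x,z,y,w)\mapsto(x,y,u=z/w)$$
is the quotient by the free diagonal action of $\mu_q$.

Let $E$ be a divisor on $U$. The closure of $\pi^*E$ in $C\times D$ is
a correspondence invariant under the diagonal action. The homomorphism
$J_{g,q}\to J_{f,q}$ that it induces is therefore equivariant, hence
zero. A divisor on a product of two smooth projective curves which
induces zero on Jacobians is linearly equivalent to an integral
combination of fibers of the two projections
\cite[Cor.~6.3]{Mil86}. Restricting to $C^\circ\times D^\circ$ and
pushing forward, we find that $qE=\pi_*\pi^*E$ is linearly equivalent
to an integral combination of divisors
$$\pi_*\bigl(\{(x_0,z_0)\}\times D^\circ\bigr)=\dvsr(x-x_0),\qquad
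\pi_*\bigl(C^\circ\times\{(y_0,w_0)\}\bigr)=\dvsr(y-y_0).$$
Thus $qE$ is principal.
\end{proof}

\section{Constant ranks}

\subsection{Proof of Theorem~\ref{thm:main}: the rank}
Take $k=\Q$, $m=2g_X+1$, and $f(x)=x^m-x-1$, so that the curve of
Section~\ref{s:Berger} is the curve of the theorem. The Galois group
of $x^m-x-1$ over $\Q$ is $S_m$, by Selmer \cite{Sel56} and Osada
\cite{Osa87}; see also \cite[p.~42]{Ser92}. For $q=p^r>1$,
Theorems~\ref{thm:hom} and \ref{thm:points} give
$$qJ(K_q)\subset L\subset J(K)\subset J(K_q).$$
By Lemma~\ref{lem:L}, both $J(K)$ and $J(K_q)$ have rank $m-1=2g_X$.

\subsection{Proof of Theorem~\ref{thm:main}: simplicity and the trace}
We use the familiar transvection argument from the theory of Lefschetz
pencils. For earlier uses of semistable reduction and monodromy to
control endomorphisms of hyperelliptic Jacobians, see the discussion
of the work of Mori and Katz in the introduction to \cite{Zar00}.

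Over $\Kbar=\overline{\Q(t)}$, the curve $X$ is isomorphic to
$$X':\quad y^2=f(x)+t,$$
so we may replace $J$ by the Jacobian $J'$ of $X'$. Let
$G=\Gal(\Kbar/K)$, where $K=\Qbar(t)$, and let
$V=T_2J'\otimes\Q_2$ be the rational $2$-adic Tate module. Since
$\A^1_\Qbar$ is simply connected, $G$ is topologically generated by
the union $I$ of all the inertia groups over finite values of $t$.

The $m-1$ critical points $\xi$ of $f$ satisfy $\xi^{m-1}=1/m$. They
are simple, and the critical values $f(\xi)=(1/m-1)\xi-1$ are
distinct. So for $c\in\Qbar$, the polynomial $f+c$ has at most one
multiple root, and such a root is double. This has two consequences
for $\tau\in I$:
\begin{itemize}
\item[(i)] $\tau$ acts on the roots of $f+t$ trivially or as a
transposition.
\item[(ii)] $(\tau-1)^2=0$ on $V$. Indeed, the reduction of $X'$ at
$t=c$ is smooth or irreducible with one node. The Jacobian of such a
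curve has semistable reduction \cite[\S9.2]{BLR90}, and at a place of
semistable reduction with residue characteristic different from $2$,
every element $\tau$ of inertia satisfies $(\tau-1)^2=0$ on the
$2$-adic Tate module \cite[Exp.~IX, 3.5]{SGA7}.
\end{itemize}

The polynomial $f+t$ is irreducible over $K$. By (i), its Galois group
is a transitive group generated by transpositions, hence is $S_m$.
Apply Lemma~\ref{lem:fixed} to $f+t$ over $K$ with $q=2$, so that
$\sigma=-1$. It shows that $J'[2]$, which has order $2^{m-1}$, is a
simple $G$-module. It follows that $V$ is irreducible under $G$.

Now let $H$ be an open subgroup of $G$. Each $\tau\in I$ has a power
$\tau^N\in H$ with $N\ge1$, and $\tau^N-1=N(\tau-1)$ on $V$ by (ii).
A subspace stable under $H$ is therefore stable under $I$, and so
under $G$. Thus $V$ is irreducible under every open subgroup of $G$.

An abelian subvariety of $J'_\Kbar$ is defined over a finite extension
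of $K$, so its rational Tate module is $0$ or $V$. Hence $J'$ is
absolutely simple. Likewise, a non-zero homomorphism to $J'_\Kbar$
from an abelian variety defined over $\Qbar$ would be defined over a
finite extension of $K$. It would yield a non-zero vector of $V$ fixed
by an open subgroup, which is impossible since $\dim V=2g_X>1$. Hence
the $\Kbar/\Qbar$-trace vanishes, and Theorem~\ref{thm:main} is
proved. \qed

\subsection{Other polynomials}
The rank computation used only the degree and the Galois group of $f$.
So for any $f$ of odd degree $m\ge5$ with Galois group $S_m$ over a
field $k\subset\C$, the Jacobian of $t(y^2-1)=f(x)$ has rank $m-1$
over each field $\kbar(t^{1/p^r})$, and the classes
$(\alpha,1)-\infty$ with $f(\alpha)=0$ generate a subgroup of finite
index.

\begin{thebibliography}{BLR90}

\bibitem[Ber08]{Ber08}
L.~Berger, \emph{Towers of surfaces dominated by products of curves
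and elliptic curves of large rank over function fields}, J. Number
Theory \textbf{128} (2008), 3013--3030.

\bibitem[BLR90]{BLR90}
S.~Bosch, W.~L\"utkebohmert, and M.~Raynaud, \emph{N\'eron models},
Springer, 1990.

\bibitem[DT26]{DT26}
P.~Dolce and F.~Tropeano, \emph{Mordell--Weil groups over unramified
abelian extensions of function fields}, arXiv:2612.22835.

\bibitem[Ell06]{Ell06}
J.~S. Ellenberg, \emph{Selmer groups and Mordell--Weil groups of
elliptic curves over towers of function fields}, Compos. Math.
\textbf{142} (2006), 1215--1230.

\bibitem[Mil86]{Mil86}
J.~S. Milne, \emph{Jacobian varieties}, Arithmetic geometry
(G.~Cornell and J.~H. Silverman, eds.), Springer, 1986, 167--212.

\bibitem[Osa87]{Osa87}
H.~Osada, \emph{The Galois groups of the polynomials $X^n+aX^l+b$},
J. Number Theory \textbf{25} (1987), 230--238.

\bibitem[PS97]{PS97}
B.~Poonen and E.~F. Schaefer, \emph{Explicit descent for Jacobians of
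cyclic covers of the projective line}, J. Reine Angew. Math.
\textbf{488} (1997), 141--188.

\bibitem[Sel56]{Sel56}
E.~S. Selmer, \emph{On the irreducibility of certain trinomials},
Math. Scand. \textbf{4} (1956), 287--302.

\bibitem[Ser92]{Ser92}
J.-P. Serre, \emph{Topics in Galois theory}, Jones and Bartlett, 1992.

\bibitem[SGA7]{SGA7}
A.~Grothendieck, \emph{Groupes de monodromie en g\'eom\'etrie
alg\'ebrique (SGA~7~I)}, Lecture Notes in Math. \textbf{288},
Springer, 1972.

\bibitem[Shi86]{Shi86}
T.~Shioda, \emph{An explicit algorithm for computing the Picard number
of certain algebraic surfaces}, Amer. J. Math. \textbf{108} (1986),
415--432.

\bibitem[Ulm13]{Ulm13}
D.~Ulmer, \emph{On Mordell--Weil groups of Jacobians over function
fields}, J. Inst. Math. Jussieu \textbf{12} (2013), 1--29;
arXiv:1002.3310.

\bibitem[UZ10]{UZ10}
D.~Ulmer and Yu.~G. Zarhin, \emph{Ranks of Jacobians in towers of
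function fields}, Math. Res. Lett. \textbf{17} (2010), 637--645.

\bibitem[WXY]{WXY}
H.~Wang, J.~Xue, and C.-F. Yu, \emph{Fixed points and homology of
superelliptic Jacobians}, arXiv:1309.0295.

\bibitem[Xue11]{Xue11}
J.~Xue, \emph{Endomorphism algebras of Jacobians of certain
superelliptic curves}, J. Number Theory \textbf{131} (2011);
arXiv:0902.4657.

\bibitem[Zar00]{Zar00}
Yu.~G. Zarhin, \emph{Hyperelliptic Jacobians without complex
multiplication}, Math. Res. Lett. \textbf{7} (2000), 123--132.

\bibitem[Zar05]{Zar05}
Yu.~G. Zarhin, \emph{Endomorphism algebras of superelliptic
Jacobians}, Geometric methods in algebra and number theory, Progr.
Math. \textbf{235}, Birkh\"auser, 2005, 339--362.

\bibitem[Zar07]{Zar07}
Yu.~G. Zarhin, \emph{Superelliptic Jacobians}, Diophantine geometry,
Edizioni della Normale, Pisa, 2007; arXiv:math/0601072.

\bibitem[Zar23]{Zar23}
Yu.~G. Zarhin, \emph{Superelliptic Jacobians and central simple
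representations}, arXiv:2305.12022.

\end{thebibliography}

\end{document}
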